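\documentclass[a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[left=3cm,right=3cm,top=3.3cm,bottom=3.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
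\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}

\title[Non-periodic $\ell$-adic continued fractions]{Non-periodic $\ell$-adic continued fractions\\ in every real quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a real quadratic field. For all but finitely many primes $\ell$ that split in $K$, we prove that Lagrange's theorem fails inside $K$ for every $\ell$-adic floor function, Browkin's included. Among numbers of small height this failure is the rule: as $\ell\to\infty$, almost all reduced elements of $K$ of negative norm and height at most $\ell^2/3$ are non-periodic for all floor functions at once. For a fixed large $\ell$ we find $\gg X^{3/2}/\log X$ essentially different non-periodic expansions of conductor at most $X$. We also disprove Lagrange's theorem for the algorithm of Murru and Romeo, in every real quadratic field and for almost all split primes.
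\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, every real quadratic irrational has a periodic continued fraction. Whether anything similar is true in $\Q_\ell$ has been the main question about $\ell$-adic continued fractions since the first algorithms were proposed; see the survey \cite{RomeoSurvey}. Throughout, \emph{periodic} means eventually periodic.

An $\ell$-adic algorithm requires a substitute for the integral part. In the spirit of \cite{CMT22}, we call \emph{floor function} any map $s:\Q_\ell\to\Z[1/\ell]$ which is constant on the cosets of $\ell\Z_\ell$ and satisfies $|x-s(x)|_\ell<1$. The expansion $[a_0,a_1,\dots]$ of an irrational $\alpha=\alpha_0$ is given by
\[
a_j=s(\alpha_j),\qquad \alpha_{j+1}=\frac1{\alpha_j-a_j}.
\]
Ruban \cite{Ruban} takes the values of $s$ in $[0,\ell)$, and Browkin \cite{Browkin78} takes them in $(-\ell/2,\ell/2)$.

\medskip

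For Ruban's choice the question is settled. Ooto \cite{Ooto}, adapting an argument of de Weger \cite{deWeger}, found non-periodic quadratic irrationals. Capuano, Veneziano and Zannier \cite{CVZ} then gave an effective criterion for periodicity, based on the signs of the real embeddings of the $\alpha_j$. They deduced that a fixed quadratic irrational is periodic for only finitely many $\ell$.

These proofs need the partial quotients to be positive. For Browkin's choice, signs of norms have led to sufficient conditions for periodicity \cite{CMT23,BMU}, and there is numerical and probabilistic evidence against Lagrange's theorem \cite{RomeoReal}; the recent paper \cite{BMU} lists the problem as open. Here we study it one field at a time, with no assumption on the sign or the size of the partial quotients. When $\ell$ splits in a quadratic field, we view the field inside $\Q_\ell$ through either of its two embeddings.

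\begin{thm}\label{T.field}
Let $K$ be a real quadratic field. For all but finitely many primes $\ell$ that split in $K$, there is an irrational $\alpha\in K$ whose $\ell$-adic continued fraction is non-periodic for every floor function.
\end{thm}

Thus no choice of integral part can recover Lagrange's theorem for large $\ell$, even if one asks for it only in $\Q(\sqrt2)$, say.

Call $\alpha\in K$ \emph{reduced} if $|\alpha|_\ell>1>|\alpha'|_\ell$, where $\alpha'$ is the conjugate of $\alpha$. Reduced numbers of negative norm are the natural candidates for pure periodicity: all purely periodic quadratic Ruban expansions have this form \cite[Section 5]{CVZ}. Our main result says that, in an initial range of heights, almost none of them is periodic, even if the floor function may be chosen to suit the number. By \emph{height} we mean the largest absolute value of a coefficient of the minimal polynomial over $\Z$.

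\begin{thm}\label{T.density}
Let $K$ be a real quadratic field and let $\varepsilon>0$. There is a constant $T_0=T_0(K,\varepsilon)$ with the following property. Suppose that $\ell$ splits in $K$ and that $T_0\ell\le H\le \ell^2/3$. Then $K$ contains $\asymp_K(H/\ell)^2$ reduced elements of negative norm and height at most $H$, and a proportion at least $1-\varepsilon$ of them are non-periodic for every floor function.
\end{thm}

Theorem~\ref{T.field} follows on taking $H=\ell^2/3$. If instead $\ell$ is fixed and the discriminant grows, we obtain a power lower bound. The \emph{conductor} of $\alpha\in K\setminus\Q$ is the positive integer $n$ such that the minimal polynomial of $\alpha$ over $\Z$ has discriminant $n^2\operatorname{disc}(K)$.

\begin{thm}\label{T.count}
Let $K$ be a real quadratic field. For all but finitely many split primes $\ell$ there is $c=c(K,\ell)>0$ such that, for every floor function and all large $X$, at least
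\[
c\,X^{3/2}/\log X
\]
reduced elements of $K$ of negative norm and conductor at most $X$ are non-periodic. They can be chosen so that no two have a complete quotient in common.
\end{thm}

For comparison, there are only $O(X^{2+\varepsilon})$ elements of negative norm and conductor at most $X$.

\medskip

One may hope to do better by changing the integral part from step to step. For odd $\ell$ write $x=\sum c_i\ell^i$ with $|c_i|<\ell/2$. Murru and Romeo \cite{MR} use $\sum_{i\le0}c_i\ell^i$ at the even steps and $\sum_{i<0}c_i\ell^i$ at the odd ones. Their algorithm was designed to come closer to Lagrange's theorem, and it does so in experiments. It is not given by a floor function, and \cite{RomeoReal} records Lagrange's theorem as undecided for it too.

\begin{thm}\label{T.MR}
Let $K$ be a real quadratic field. For all split primes $\ell$ outside a set of relative density zero, $K$ contains an irrational number whose Murru--Romeo expansion is not periodic.
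\end{thm}

A version for almost all numbers, parallel to Theorem~\ref{T.density}, is given in Proposition~\ref{P.MR}.

\medskip

We sketch the argument. If a reduced $\alpha$ of negative norm is periodic, its expansion returns to $\alpha$, and on the way it produces an equivalent number of negative norm and opposite sign. For small heights this forces a relation in a ring class group, between divisors of the numerator and of the denominator of $\alpha$ (Section~\ref{S.criterion}). The conductor of a typical element of $K$ has many prime factors, so this group is far from cyclic. It therefore stays large after the units and the primes above $\ell$ have been divided out, and in Section~\ref{S.varying} we deduce that the relation almost never holds. In Section~\ref{S.fixed} we propagate a single example by Hecke operators. Section~\ref{S.algorithm} states the criterion as an algorithm.

Our criterion is only a sufficient one, so it does not decide periodicity in general. It says nothing about imaginary quadratic fields or about Browkin's second algorithm \cite{Browkin01}.

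\section{General properties of quadratic irrationals in \texorpdfstring{$\Q_\ell$}{Ql}}

From now on $K\subset\R$ is a real quadratic field with discriminant $D$ and ring of integers $\cO$. A dash denotes conjugation, and $N$ is the norm of an element or of an ideal. The prime $\ell$ splits as $\ell\cO=\fl\fl'$, where $\fl$ corresponds to the chosen embedding $K\subset\Q_\ell$, and $v$ is the valuation at $\fl$. We put $R=\Z[1/\ell]$.

\subsection{Numerators and denominators}

Every $\alpha\in K\setminus\Q$ can be written uniquely as
\begin{equation}\label{E.shape}
\alpha=\frac{B+n\sqrt D}{2A},\qquad B^2-4AC=n^2D,\qquad \gcd(A,B,C)=1,
\end{equation}
with integers $A,B,C$ and $n\ge1$. Here $n$ is the conductor, and $\Z+n\cO$ is the ring of multipliers of the lattice $\Z+\Z\alpha$. The coefficient $A$ has the sign of $\alpha-\alpha'$. Since $N\alpha=C/A$,
\begin{equation}\label{E.negative}
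N\alpha<0\iff |B|<n\sqrt D,
\end{equation}
and in this case $\alpha$ and $A$ have the same sign.

Let $\nu=A\alpha\in\Z+n\cO$, and write $(\alpha)=\fn\fd^{-1}$ with coprime integral ideals $\fn,\fd$. Gauss's lemma gives $\fd\fd'=(A)$, whence
\begin{equation}\label{E.ideals}
N\fd=|A|,\qquad N\fn=|C|,\qquad (\nu)=\fd'\fn,\qquad N\nu=AC.
\end{equation}
We write $A_\alpha,\fd_\alpha$, and so on, when several numbers are involved.

\subsection{Purely periodic expansions}

The following definition lets us treat all the algorithms together.

\begin{definition}
Let $\kappa\in\{0,1\}$. Put $k_j=1$ for even $j$ and $k_j=\kappa$ for odd $j$. An \emph{algorithm of type $\kappa$} consists of maps $s_j:\Q_\ell\to R$, depending only on the parity of $j$, such that $s_j$ is constant on the cosets of $\ell^{k_j}\Z_\ell$ and $v(x-s_j(x))\ge k_j$. It expands $\alpha=\alpha_0$ by $a_j=s_j(\alpha_j)$ and $\alpha_{j+1}=1/(\alpha_j-a_j)$.

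An element $\alpha\in K$ is \emph{reduced} for type $\kappa$ if $v(\alpha)\le-\kappa$ and $v(\alpha')\ge1$.
\end{definition}

A floor function gives an algorithm of type $1$, and then ``reduced'' has the same meaning as before. The Murru--Romeo algorithm has type $0$. The next lemma is known in the main cases: see \cite{Bedocchi} and \cite[Section 3]{CMT23} for Browkin's algorithm, and \cite{MR} for that of Murru and Romeo.

\begin{lem}\label{L.galois}
Let $\alpha$ be reduced, and expand it by an algorithm of type $\kappa$. For all $j\ge0$,
\begin{equation}\label{E.galois}
v(\alpha_j)\le-k_{j-1},\qquad v(\alpha_j')\ge k_j,\qquad a_j=s_j(-1/\alpha_{j+1}').
\end{equation}
If the expansion is periodic, then $\alpha_L=\alpha$ for some even $L>0$.
\end{lem}

\begin{proof}
The two inequalities hold for $j=0$. Assume them for $j$. Since $k_j>-k_{j-1}$, we have $v(a_j)=v(\alpha_j)<v(\alpha_j')$. Hence $v(\alpha'_{j+1})=-v(\alpha_j)\ge k_{j+1}$, while $v(\alpha_{j+1})\le-k_j$ by definition. Moreover $-1/\alpha'_{j+1}=a_j-\alpha_j'\equiv\alpha_j\pmod{\ell^{k_j}\Z_\ell}$, which gives the formula for $a_j$.

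Suppose that $a_{j+L}=a_j$ for all large $j$; we may take $L$ even. For such $j$,
\[
v(\alpha_j-\alpha_{j+L})\ge0,\qquad v(\alpha_j-\alpha_{j+L})\ge v(\alpha_{j+1}-\alpha_{j+1+L})+2k_j.
\]
Iterating, we get $\alpha_j=\alpha_{j+L}$. By \eqref{E.galois}, $\alpha_j$ is determined by $\alpha_{j+1}$ and the parity of $j$, so this equality descends to $j=0$.
\end{proof}

In particular, the numbers $\pm\alpha_j$ all lie in the set
\[
\cS=\{\beta\in K^\times:\ v(\beta)\le-\kappa,\quad v(\beta')\ge\kappa,\quad v(\beta)\ne v(\beta')\}.
\]
It is convenient to put $\beta_j=(-1)^j\alpha_j$. Then $\beta_j=(-1)^ja_j-1/\beta_{j+1}$, so
\begin{equation}\label{E.sign}
\beta_j\in\SL_2(R)\,\alpha,\qquad \beta_{j+1}-\beta_{j+1}'=(\beta_j-\beta_j')\,N\alpha_{j+1}.
\end{equation}
Thus the sign of $\beta_j-\beta_j'$ changes exactly at the indices where $N\alpha_j<0$. At such an index it is the sign of $\beta_j$. We record the consequence.

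\begin{lem}\label{L.alternate}
As $j$ runs through the indices with $N\alpha_j<0$, the signs of the $\beta_j$ alternate.
\end{lem}

\subsection{Equivalent numbers}

\begin{lem}\label{L.equivalent}
\leavevmode
\begin{enumerate}
\item[(i)] If $\alpha\in\cS$, then $\ell\nmid n$ and $v(\nu')\ge1+\kappa$.
\item[(ii)] Let $\alpha,\beta\in\cS$ and suppose that $\alpha=(g_1\beta+g_2)/(g_3\beta+g_4)$ with a matrix in $\SL_2(R)$. Then $\alpha$ and $\beta$ have the same conductor, and $\xi=g_3\beta+g_4$ satisfies
\[
N\xi=A_\alpha/A_\beta,\qquad (\xi)=\fd_\alpha\fd_\beta^{-1}(\fl'/\fl)^h\quad\text{for some }h\in\Z.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $v(\alpha)\le0\le v(\alpha')$, the relation $(A)=\fd\fd'$ gives $v(A)=-v(\alpha)$. Therefore $v(n\sqrt D)=v(A)+v(\alpha-\alpha')=0$ and $v(\nu')=v(\alpha')-v(\alpha)\ge1+\kappa$.

(ii) We have $R+R\beta=\xi(R+R\alpha)$. The ring of multipliers $R+n\cO[1/\ell]$ is thus the same for both numbers, and by (i) it determines $n$. The identity $\alpha-\alpha'=(\beta-\beta')/N\xi$ now gives $N\xi=A_\alpha/A_\beta$. Taking $\cO[1/\ell]$-spans of the two modules shows that $(\xi)\fd_\beta\fd_\alpha^{-1}$ is a product of powers of $\fl$ and $\fl'$. Its norm is $1$ by \eqref{E.ideals}, so it is a power of $\fl'/\fl$.
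\end{proof}

\section{A criterion for non-periodicity}\label{S.criterion}

\subsection{The general result}

\begin{definition}\label{D.link}
Let $\alpha$ be reduced for type $\kappa$. A \emph{link} for $\alpha$ consists of integral ideals $\fx,\fy$, an index $i\in\{0,1-\kappa\}$ and an element $\xi\in K$ such that:
\begin{enumerate}
\item[(a)] $\fl^\kappa\fx$ divides $\fd$, and $\fl'\fy$ divides $\fn$;
\item[(b)] $N\xi<0$, and $(\xi)=\fx\,(\fy')^{-1}\fl^{-i}(\fl'/\fl)^h$ for some $h\in\Z$;
\item[(c)] $\xi$ is congruent to a rational integer modulo each prime $q$ with $q\mid n$ and $q\nmid AC$.
\end{enumerate}
The \emph{size} of the link is $\max(N\fx,N\fy)$. We call $\alpha$ \emph{isolated} if $N\alpha<0$, $n\sqrt D\le\ell^{1+\kappa}$ and $\alpha$ has no link.
\end{definition}

These notions depend on the type, but not on the algorithm.

\begin{thm}\label{T.criterion}
Let $\alpha$ be isolated. Then:
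\begin{enumerate}
\item[(i)] every $\beta\in\cS\cap\SL_2(R)\alpha$ of negative norm has the same sign as $\alpha$;
\item[(ii)] for every algorithm of type $\kappa$ we have $N\alpha_j>0$ for all $j\ge1$, and the expansion of $\alpha$ is not periodic.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Suppose that $\beta$ has the opposite sign, and take $\xi$ as in Lemma~\ref{L.equivalent}. Then $N\xi=A_\alpha/A_\beta<0$. We complete $\xi$ to a link.

The two numbers have the same conductor $n$, so $\nu_\alpha'-\nu_\beta'=(B_\alpha-B_\beta)/2$ is a rational integer. It is divisible by $\ell^{1+\kappa}$ by Lemma~\ref{L.equivalent}(i). By \eqref{E.negative}, its absolute value is less than $n\sqrt D\le\ell^{1+\kappa}$. Hence $\nu_\alpha=\nu_\beta$, and so $\fd_\alpha'\fn_\alpha=\fd_\beta'\fn_\beta$. We may therefore write, in lowest terms,
\[
\fd_\alpha/\fd_\beta=\fx/\fy_0',\qquad \fn_\alpha/\fn_\beta=\fy_0/\fx',
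\]
with $\fx\mid\fd_\alpha$ and $\fy_0\mid\fn_\alpha$.

If $\kappa=1$, then $\fl$ divides both denominators and $\fl'$ divides both numerators. So (a) and (b) hold with $\fy=\fy_0$ and $i=0$. If $\kappa=0$, they hold with the same choice when $\fl'\nmid\fy_0$, and with $\fy=\fy_0/\fl'$ and $i=1$ otherwise.

Finally let $q\mid n$ and $q\nmid A_\alpha C_\alpha$. Then $q\ne\ell$. Also $q\nmid A_\beta$, because $A_\beta C_\beta=N\nu_\beta=A_\alpha C_\alpha$. As $\nu_\beta\in\Z+n\cO$, the number $\xi=g_3\nu_\beta/A_\beta+g_4$ is congruent to a rational integer modulo $q$. We have found a link, a contradiction.

(ii) Let $j\ge1$ be minimal with $N\alpha_j<0$, if such an index exists. By \eqref{E.sign} and Lemma~\ref{L.alternate}, the number $\beta_j$ contradicts (i). So $N\alpha_j>0$, and in particular $\alpha_j\ne\alpha$, for all $j\ge1$. Now apply Lemma~\ref{L.galois}.
\end{proof}

\subsection{An explicit example}

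\begin{prop}
Choose $\sqrt{466}\in\Q_7$ congruent to $5$ modulo $7$. Then $\alpha=(5+\sqrt{466})/21$ is non-periodic for every $7$-adic floor function.
\end{prop}

\begin{proof}
Here $(A,B,C)=(21,10,-21)$, $n=1$ and $D=8\cdot233<7^4$. The number $\alpha$ is reduced and has norm $-1$. Modulo $233$, the numbers $-1$ and $7$ are squares, while $3$ and $5$ are not.

A link would have $N\xi\in\{-1,-3,-1/3\}$. As $N\xi$ is a square modulo the ramified prime $233$, only $-1$ is possible. Since $\fn=\fd'$, this forces $\fx=\fy'$, so $\xi$ is a unit of $\cO[1/7]$. We obtain integers with
\[
x^2+7^{2j}=466y^2,\qquad j\ge0,\qquad \gcd(x,7^j)=1,
\]
and both $x$ and $y$ are odd. Factoring in $\Z[\sqrt{-1}]$, we see that $x+7^j\sqrt{-1}$ equals $(5+21\sqrt{-1})(u+w\sqrt{-1})^2$ for some $u,w\in\Z$, up to units and conjugation. Hence $\pm7^j$ is one of
\[
5u^2-42uw-5w^2=\frac{(5u-21w)^2-466w^2}{5},\qquad
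21u^2+10uw-21w^2=\frac{(21u+5w)^2-466w^2}{21}.
\]
Neither can be a non-zero square modulo $233$. So $\alpha$ is isolated.
\end{proof}

\section{Varying the prime: Theorems \ref{T.field}, \ref{T.density} and \ref{T.MR}}\label{S.varying}

In this section the implied constants depend only on $K$. We assume that $T$ is large in terms of $K$ and that
\begin{equation}\label{E.range}
T\le\tfrac13\,\ell^{(1+\kappa)/2}.
\end{equation}
In particular $\ell\ge3T$. Let $\cF=\cF_\kappa(\ell,T)$ be the set of reduced $\alpha\in K$ with
\[
N\alpha<0,\qquad |A|\le\ell^\kappa T,\qquad |B|\le\ell^{(1+\kappa)/2}T,\qquad |C|\le\ell T.
\]
For $\kappa=1$ and $H=\ell T$ this is the set in Theorem~\ref{T.density}. Its elements satisfy $n^2D\le5\ell^{1+\kappa}T^2<\ell^{2+2\kappa}$, so they are isolated as soon as they have no link.

\subsection{Useful bounds}

For a non-zero ideal $\fa$ and $Z>0$ put
\[
\cB(\fa,Z)=\{x\in\fa:\ x\ne0,\quad |x|,|x'|\le\sqrt{Z\,N\fa}\}.
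\]
The points $(x,x')/\sqrt{N\fa}$ with $x\in\fa$ form a lattice in $\R^2$ of covolume $\sqrt D$. Its non-zero vectors have length at least $1$, so it has a basis of length $O(1)$. Counting lattice points therefore gives two estimates, both uniform in $\fa$. First,
\begin{equation}\label{E.box}
\#\cB(\fa,Z)\ll Z\qquad\text{for all }Z>0,
\end{equation}
the set being empty if $Z<1$. Second, let $d$ be a positive integer with $d^2\le Z$, and let $\mathcal P\subset[-1,1]^2$ be a rectangle. Then each class of $\fa/d\fa$ contains
\begin{equation}\label{E.class}
\frac{\operatorname{area}(\mathcal P)}{\sqrt D}\,\frac Z{d^2}+O\Bigl(\frac{\sqrt Z}d\Bigr)
\end{equation}
elements $x$ with $(x,x')\in\sqrt{Z\,N\fa}\,\mathcal P$.

We fix once and for all integral ideals $\fb$ representing the ideal classes of $K$.

\begin{lem}\label{L.param}
There is a constant $c_K\ge1$ such that, with $U=c_KT$, every $\alpha\in\cF$ can be written as $y/x$ with
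\[
(x)=\fb\fd,\qquad (y)=\fb\fn,\qquad (x,y)\in\Omega_\fb:=\cB(\fb\fl^\kappa,U)\times\cB(\fb\fl',U)
\]
for one of the representatives $\fb$. Moreover $\#\cF\asymp T^2$.
\end{lem}

\begin{proof}
Choose $\fb$ with $\fb\fd=(x)$ principal, and put $y=\alpha x$. Then $x\in\fb\fl^\kappa$, $y\in\fb\fl'$ and
\begin{equation}\label{E.xy}
xx'=\pm A\,N\fb,\qquad yy'=\pm C\,N\fb,\qquad x'y=\pm\nu\,N\fb.
\end{equation}
Since $|\nu|,|\nu'|\le n\sqrt D\ll\ell^{(1+\kappa)/2}T$, it follows that
\[
\max\bigl(|x|\ell^{-\kappa/2},|y|\ell^{-1/2}\bigr)\cdot\max\bigl(|x'|\ell^{-\kappa/2},|y'|\ell^{-1/2}\bigr)\ll T.
\]
Multiplying $x$ and $y$ by a suitable unit makes the two factors comparable. This proves the first assertion, and $\#\cF\ll T^2$ follows from \eqref{E.box}.

For the lower bound consider the pairs $(x,y)\in\fl^\kappa\times\fl'$ with
\[
x,\,x'\in[\tfrac12,1]\sqrt{\ell^\kappa T/2},\qquad y,\,-y'\in[\tfrac12,1]\sqrt{\ell T/2}.
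\]
There are $\asymp T^2$ of them. Fix $z$. By \eqref{E.class}, the proportion having no common prime factor of norm at most $z$ tends, as $T\to\infty$, to $\prod_{N\fp\le z}(1-N\fp^{-2})\ge\zeta_K(2)^{-1}$. By \eqref{E.box}, only $O(T^2/z)$ pairs have a common prime factor $\fp\nmid\ell$ of norm greater than $z$, and only $O(T^2/\ell)$ have $x\in\fl'$ or $y\in\fl$. For a large fixed $z$ there remain $\gg T^2$ pairs.

Each remaining pair is coprime, and $y/x$ is reduced and has negative norm. By \eqref{E.xy} with $\fb=\cO$, it lies in $\cF$. Two pairs with the same quotient differ by a unit in $[1/2,2]$, and there are $O(1)$ such units.
\end{proof}

We choose one such pair $(x,y)$ for each $\alpha\in\cF$. Note that $\#\Omega_\fb\asymp T^2$.

\subsection{Small primes dividing the conductor}

A prime $q$ is \emph{good} if $q\le U^{1/8}$ and $q$ divides neither $2D$ nor the norm of any representative $\fb$. Good primes are smaller than $\ell$. A good prime $q$ is \emph{attached} to $(x,y)\in\Omega_\fb$ if $xy$ is prime to $q$ and $y\equiv rx\pmod q$ for some $r\in\Z$.

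If the pair comes from $\alpha\in\cF$, then \eqref{E.xy} shows that $x'y-xy'=\pm n\sqrt D\,N\fb$. Hence
\begin{equation}\label{E.attached}
q\text{ attached}\quad\Longrightarrow\quad q\mid n\ \text{ and }\ q\nmid AC,
\end{equation}
so condition (c) of Definition~\ref{D.link} applies to $q$. The next lemma is Tur\'an's second moment argument.

\begin{lem}\label{L.turan}
Let $P$ be a non-empty set of good primes and put $\lambda=\sum_{q\in P}1/q$. The number of pairs in $\Omega_\fb$ with fewer than $\lambda/2$ attached primes in $P$ is $O(T^2/\lambda)$.
\end{lem}

\begin{proof}
Among all pairs of residues modulo $q$, those to which $q$ is attached have density
\[
\rho_q=(q-1)\,\#(\cO/q\cO)^\times/q^4=1/q+O(1/q^2).
\]
Let $d$ be a product of one or two distinct good primes. By \eqref{E.class}, the proportion of $\Omega_\fb$ to which all $q\mid d$ are attached is
\[
\bigl(1+O(d/\sqrt U)\bigr)\prod_{q\mid d}\rho_q=\prod_{q\mid d}\rho_q+O(U^{-1/2}).
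\]
Since $\#P\le U^{1/8}$, the number of attached primes in $P$ has mean $\lambda+O(1)$ and variance $O(\lambda+1)$. Chebyshev's inequality gives the claim for large $\lambda$, and it is trivial for bounded $\lambda$.
\end{proof}

\subsection{Large links}

This is the main step. The number of choices for $\fx$ and $\fy$ grows like a power of a logarithm, and we must save a larger power. We get the saving from the fact that the multiplicative group modulo a typical integer is far from cyclic, as in the study of Carmichael's function \cite{EPS}.

\begin{prop}\label{P.large}
For all $Y$ large in terms of $K$, the number of $\alpha\in\cF$ having a link of size at least $Y$ is $O(T^2/\log\log Y)$.
\end{prop}

\begin{proof}
Put $Y_L=\exp(e^L)$. It suffices to prove that, for every large power of two $L$, only $O(T^2/L)$ elements of $\cF$ have a link of size in $[Y_L,Y_{2L})$. Every link has size at most $U$, so we may assume that $Y_L\le U$. We fix $\fb$ and count the corresponding pairs $(x,y)\in\Omega_\fb$.

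\medskip

{\bf Step A)} \emph{Choice of a modulus.} Let $\chi$ be the quadratic character of $K$, and put $W=\max(8e^{41},D+1)$. Let $M$ be a product of distinct primes $r\ge W$ such that $\prod_{r\mid M}(1-\frac1{r-1})<\frac12$. This $M$ is odd, is prime to $D$, and depends only on $K$. By Dirichlet's theorem, the primes $q$ with
\begin{equation}\label{E.gcd}
\gcd(M,q-\chi(q))\ge W
\end{equation}
fill residue classes modulo $DM$ of total density greater than $1/2$.

Put $z=Y_{L/2}$ and $k=L/8$. Since $Le^{L/2}\le e^L$, we have $z^k\le Y_L^{1/8}\le U^{1/8}$. Let $P$ be the set of good primes $q\le z$ satisfying \eqref{E.gcd}. As $\log\log z=L/2$, Mertens' theorem in arithmetic progressions gives
\[
L/4\le\sum_{q\in P}1/q\le L
\]
for large $L$. By Lemma~\ref{L.turan}, after discarding $O(T^2/L)$ pairs we may assume that at least $k$ primes of $P$ are attached to $(x,y)$. Let $d$ be a product of $k$ of them. Then
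\begin{equation}\label{E.d}
d^8\le Y_L\le U,\qquad\qquad \sum_d\frac1d\le\frac{L^k}{k!}\le(8e)^k,
\end{equation}
where the sum runs over all products of $k$ distinct primes of $P$. We fix $d$ until the last step.

\medskip

{\bf Step B)} \emph{A large group of odd order.} The group $G_d=(\cO/d\cO)^\times/(\Z/d\Z)^\times$ is the product, over $q\mid d$, of cyclic groups of order $q-\chi(q)$. So $G_d/G_d^M$ has order at least $W^k$. Let $Q_d$ be the quotient of $G_d/G_d^M$ by the image of $\cO[1/\ell]^\times$. This unit group has four generators, whatever $\ell$ is. Therefore
\begin{equation}\label{E.Q}
\#Q_d\ge W^kM^{-4},
\end{equation}
and $\#Q_d$ is odd. For $w\in K$ prime to $d$, write $[w]$ for its class in $Q_d$.

Call a pair of ideals $(\fx,\fy)$ prime to $d$ \emph{admissible} if $\fx\fy\,\cO[1/\ell]$ has a generator $\eta$ with $[\eta]=1$. This condition is symmetric in $\fx$ and $\fy$. The ideals of a link are admissible: take $\eta=\xi\,N\fy$ and use \eqref{E.attached}.

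We claim that, for fixed $\fy$ and $Z\ge d^2$, only $O(Z/\#Q_d)$ ideals $\fx$ with $N\fx\le Z$ form an admissible pair with $\fy$. Indeed, each such $\fx$ satisfies $\fx\fc=(w)$, where $\fc$ is one of our class representatives and $w\in\cB(\fc,O(Z))$. For fixed $\fy$ and $\fc$, admissibility determines $[w]$. So $w$ lies in at most $d^2/\#Q_d$ classes modulo $d\fc$, and the claim follows from \eqref{E.class}. Summing over dyadic intervals, we get
\begin{equation}\label{E.admissible}
\sum_{\substack{Y_L\le N\fx<Y_{2L}\\ (\fx,\fy)\ \mathrm{admissible}}}\frac1{N\fx}\ll\frac{\log Y_{2L}}{\#Q_d}=\frac{e^{2L}}{\#Q_d}.
\end{equation}

\medskip

{\bf Step C)} \emph{Counting for fixed $d$.} We show that the number of our pairs $(x,y)$ to which all primes of $d$ are attached is
\begin{equation}\label{E.fixed}
\ll\frac{U^2e^{4L}}{d\,\#Q_d}.
\end{equation}
For these pairs $[y]=[x]$, and once $x$ is given, $y$ lies in at most $d$ classes modulo $d$. The same holds with $x$ and $y$ exchanged.

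Suppose first that $\min(N\fx,N\fy)\le U/d^2$. We treat the case $N\fy\le N\fx$, the other being symmetric. Given $\fx$ and $\fy$, there are $O(U/N\fx)$ choices of $x\in\cB(\fb\fl^\kappa\fx,U/N\fx)$ by \eqref{E.box}. For each of them there are $O(U/(d\,N\fy))$ choices of $y\in\cB(\fb\fl'\fy,U/N\fy)$ by \eqref{E.class}. Now sum over $\fx$ by \eqref{E.admissible}, and over $\fy$ by $\sum_{N\fy<Y_{2L}}1/N\fy\ll e^{2L}$. This gives \eqref{E.fixed}.

Suppose next that both norms exceed $U/d^2$. We pass to the complementary divisors, writing
\[
(x)=\fb\fl^\kappa\fx\fu,\qquad (y)=\fb\fl'\fy\fv,\qquad N\fu,\ N\fv<d^2.
\]
For fixed $\fu$ and $\fv$, admissibility determines $[xy]=[x]^2$. As $\#Q_d$ is odd, it determines $[x]$. By \eqref{E.d}, both $U/N\fu$ and $U/N\fv$ exceed $d^2$. So \eqref{E.class} leaves $O(U/(N\fu\,\#Q_d))$ choices for $x$, and then $O(U/(d\,N\fv))$ choices for $y$. The sum over $\fu$ and $\fv$ is $O(U^2(\log d)^2/(d\,\#Q_d))$, and $\log d\le e^L$. This proves \eqref{E.fixed}.

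\medskip

{\bf Step D)} \emph{Summing over $d$.} By \eqref{E.d}, \eqref{E.Q} and \eqref{E.fixed}, the number of pairs that were not discarded is
\[
\ll U^2e^{4L}(8e/W)^{L/8}\le U^2e^{-L}\ll T^2/L.\qedhere
\]
\end{proof}

\subsection{Small links}

For a positive integer $m$, let $\lambda(m)$ be the sum of $1/q$ over the good primes with $\bigl(\frac{-m}q\bigr)=-1$.

\begin{prop}\label{P.all}
For all $Y$ large in terms of $K$, the proportion of elements of $\cF$ which are not isolated is
\begin{equation}\label{E.all}
\ll\frac1{\log\log Y}+\sum_{m<Y^2}\ \sum_{i\in\{0,1-\kappa\}}\frac1{\lambda(m\ell^i)},
\end{equation}
with the convention $1/0=\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{L.param} and Proposition~\ref{P.large}, only links of size less than $Y$ remain to be considered. For such a link put $m=N\fx\,N\fy<Y^2$. Then $N\xi=-N\fx/(\ell^iN\fy)$. If $q$ is attached to the pair representing $\alpha$, then $\xi$ is congruent modulo $q$ to a rational integer prime to $q$. So $N\xi$ is a non-zero square modulo $q$, and so is $-m\ell^i$. Thus no prime counted in $\lambda(m\ell^i)$ is attached, and Lemma~\ref{L.turan} applies.
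\end{proof}

\begin{proof}[Proof of Theorems~\ref{T.field} and~\ref{T.density}]
Take $\kappa=1$ and $T=H/\ell$, so that \eqref{E.range} holds. The order of magnitude of $\#\cF$ is given by Lemma~\ref{L.param}. In \eqref{E.all} only $i=0$ occurs. Fix $Y$ so that the first term contributes at most $\varepsilon/2$. A negative integer is not a square, so $\lambda(m)\to\infty$ as $T\to\infty$ for each $m<Y^2$, independently of $\ell$. For $T\ge T_0(K,\varepsilon)$, a proportion at least $1-\varepsilon$ of $\cF$ is therefore isolated. Theorem~\ref{T.criterion} now gives Theorem~\ref{T.density}.

In particular, isolated elements of type $1$ exist for every split $\ell\ge3T_0(K,1/2)$. This proves Theorem~\ref{T.field}.
\end{proof}

Theorem~\ref{T.MR} is contained in the following statement.

\begin{prop}\label{P.MR}
Let $\varepsilon>0$. For all split primes $\ell$ outside a set of relative density zero, a proportion at least $1-\varepsilon$ of the $\asymp\ell$ elements of $\cF_0(\ell,\sqrt\ell/3)$ are non-periodic for every algorithm of type $0$.
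\end{prop}

\begin{proof}
Fix $Y$ so that the first term of \eqref{E.all} contributes at most $\varepsilon/2$. The terms with $i=0$ tend to zero as $\ell\to\infty$.

For the others, fix a large $z$ and let $\Sigma$ be the sum of $1/q$ over the good primes $q\le z$. This set of primes does not depend on $\ell$ once $\ell$ is large. By Dirichlet's theorem, as $\ell$ runs through the split primes, the vector of symbols $\bigl(\frac\ell q\bigr)$ is equidistributed among all vectors of signs. So, for fixed $m$, the part of $\lambda(m\ell)$ coming from $q\le z$ has limiting mean $\Sigma/2$ and variance $\frac14\sum q^{-2}<1$.

By Chebyshev's inequality, $\lambda(m\ell)\ge\Sigma/4$ holds for all $m<Y^2$, except on a set of primes $\ell$ of upper relative density $O(Y^2/\Sigma^2)$. If $z$ is large enough, the proportion in Proposition~\ref{P.all} is less than $\varepsilon$ for all the other large $\ell$. Since $\Sigma\to\infty$ with $z$, the primes for which this proportion exceeds $\varepsilon$ have density zero. We conclude by Theorem~\ref{T.criterion}.
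\end{proof}

\section{Fixing the prime: Theorem \ref{T.count}}\label{S.fixed}

We now take $\kappa=1$ and fix a split prime $\ell$ for which an isolated element exists. By Section~\ref{S.varying}, this excludes only finitely many split primes. Implied constants may now depend on $\ell$.

Let $\cR=\cS$ be the set of reduced elements of $K$, and let $s$ be a floor function. By Lemma~\ref{L.galois}, the map $\alpha\mapsto1/(\alpha-s(\alpha))$ sends $\cR$ injectively into itself. So $\cR$ is partitioned into finite cycles and infinite chains, and the chains consist of the non-periodic elements. Elements of different chains have no complete quotient in common. The conductor is constant along a chain, by \eqref{E.sign} and Lemma~\ref{L.equivalent}.

Let $E(m)$ be the number of infinite chains of conductor $m$ which contain an element of negative norm. It is finite by \eqref{E.negative}. We have to prove that
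\begin{equation}\label{E.goal}
\sum_{m\le X}E(m)\gg X^{3/2}/\log X.
\end{equation}

\subsection{A signed count}

Let $f:K\setminus\Q\to\R$ be invariant under $\SL_2(R)$ and supported on finitely many orbits. Put
\[
I(f)=\sum_{\beta\in\cR,\ N\beta<0}\sgn(\beta)f(\beta).
\]
By Lemma~\ref{L.equivalent}, the reduced elements in the support of $f$ have finitely many conductors, so the sum is finite. It does not depend on $s$.

\begin{lem}\label{L.index}
We have $|I(f)|\le\max|f|\cdot\sum_mE(m)$, where $m$ runs over these conductors.
\end{lem}

\begin{proof}
As $\cR=-\cR$, we may replace $f$ by its odd part $g(\beta)=\frac12(f(\beta)-f(-\beta))$, which is again invariant. Let $(\alpha_j)$ be a cycle or a chain, and put $\beta_j=(-1)^j\alpha_j$. By \eqref{E.sign},
\[
\sgn(\alpha_j)g(\alpha_j)=\sgn(\beta_j)g(\beta_0).
\]
By Lemma~\ref{L.alternate}, a chain contributes $0$ or $\pm g(\beta_0)$ to $I(g)$. If we go twice around a cycle, $\beta_j$ returns to its initial value. The number of alternating terms met on the way is then even, so a cycle contributes $0$.
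\end{proof}

\subsection{Hecke operators}

For a prime $p\ne\ell$ define
\[
(T_pf)(\beta)=f(p\beta)+\sum_{j=0}^{p-1}f\Bigl(\frac{\beta+\ell j}p\Bigr).
\]
The $p+1$ substitutions represent the matrices over $R$ of determinant $p$, modulo left multiplication by $\SL_2(R)$. Hence $T_pf$ is again invariant and supported on finitely many orbits.

We shall read $I(T_pf)$ as an intersection number on a modular curve. Intersections of this kind, between the imaginary axis and Hecke translates of closed geodesics, were studied in prime level by Darmon, Pozzi and Vonk \cite{DPV}.

We use three classical facts; see \cite{DI} for the first two and \cite[Chapter 5]{IK} for the third. Below, $g$ and $g_1$ denote newforms of weight $2$, trivial character and level dividing $\ell^2$, and $a_g(p)\in\R$ are the Fourier coefficients of $g$.
\begin{enumerate}
\item[(1)] (Eichler--Shimura.) The Hecke operators $T_p$, $p\ne\ell$, are simultaneously diagonalizable on $H_1(Y_0(\ell^2),\C)$. Each system of eigenvalues is either $a_g(p)$ for some $g$, or $\psi(p)p+\overline\psi(p)$ for a Dirichlet character $\psi$ modulo $\ell$.
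\item[(2)] $|a_g(p)|\le2\sqrt p$.
\item[(3)] (Rankin--Selberg.) $\sum_{p\le X}a_g(p)a_{g_1}(p)/p=(\delta+o(1))X/\log X$, where $\delta=1$ if $g=g_1$ and $\delta=0$ otherwise.
\end{enumerate}

\begin{prop}\label{P.hecke}
If $I(f)\ne0$, then $\sum_{\ell<p\le X}|I(T_pf)|\gg_f X^{3/2}/\log X$ for large $X$.
\end{prop}

\begin{proof}
The set $\cR$ is stable under the group of rational matrices which lie in $\operatorname{GL}_2(\Z_\ell)$ and are diagonal modulo $\ell$. This group contains the substitutions defining $T_p$. Let $\Gamma$ be its intersection with $\SL_2(\Z)$. The change of variable $\tau\mapsto\tau/\ell$ turns $\Gamma$ into $\Gamma_0(\ell^2)$, and turns our substitutions into the usual ones, $p\tau$ and $(\tau+j)/p$. We may thus identify the quotient of the upper half-plane by $\Gamma$ with $Y_0(\ell^2)$.

Let $\gamma_\beta$ be the geodesic from $\beta'$ to $\beta$. The chain $\sum_{\beta\in\cR}f(\beta)\gamma_\beta$ is $\Gamma$-invariant. It involves finitely many discriminants, hence finitely many $\Gamma$-orbits. So it descends to a finite combination $c(f)$ of closed geodesics on $Y_0(\ell^2)$. The chain attached to $T_pf$ is the sum of the inverse images of this chain under the $p+1$ substitutions. In other words, $c(T_pf)=T_p\,c(f)$.

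The geodesic $\gamma_\beta$ meets the imaginary axis exactly when $N\beta<0$, and the direction of the crossing is given by $\sgn\beta$. Hence $I(f)$ is the intersection number of $c(f)$ with the suitably oriented image of that axis. This image is a path between cusps, so $I(f)$ is a linear function of the class of $c(f)$ in $H_1(Y_0(\ell^2),\C)$. Decomposing this class by (1), we obtain constants $\mu_g,\mu_\psi$ with
\[
I(T_pf)=\sum_g\mu_ga_g(p)+\sum_\psi\mu_\psi\bigl(\psi(p)p+\overline\psi(p)\bigr),\qquad \sum_g\mu_g+\sum_\psi\mu_\psi=I(f)\ne0.
\]

If some $\mu_\psi$ is non-zero, then $\sum\mu_\psi\psi$ is non-zero on some invertible class modulo $\ell$. By (2), $|I(T_pf)|\gg p$ for the large primes in that class, which is more than we need. Otherwise some $\mu_g$ is non-zero, and (3) gives
\[
\sum_{X/2<p\le X}|I(T_pf)|^2\gg X^2/\log X.
\]
In this case $|I(T_pf)|\ll\sqrt X$ by (2), and the claim follows.
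\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.count}]
Let $\alpha$ be isolated, of conductor $n$, and let $f$ be the characteristic function of $\SL_2(R)\alpha$. By Theorem~\ref{T.criterion}(i), all non-zero terms of $I(f)$ have the same sign, and $\alpha$ provides one. So $I(f)\ne0$.

Let $p\nmid n\ell$, and let $\beta\in\cR$ satisfy $(T_pf)(\beta)\ne0$. The $p+1$ terms of $(T_pf)(\beta)$ correspond to the sublattices of index $p$ in $\Lambda=\Z+\Z\beta$. By Lemma~\ref{L.equivalent}, a non-zero term corresponds to a sublattice of conductor $n$. Locally at $p$, such a sublattice is an $\cO$-module. There are two cases.

If $\Lambda$ is an $\cO$-module at $p$ as well, then $\beta$ has conductor $n$. There are at most two such sublattices, one for each ideal of norm $p$. If it is not, then $\beta$ has conductor $np$. There is only one such sublattice, because two of them would generate $\Lambda$.

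Thus $0\le T_pf\le2$ on $\cR$. The proof of Lemma~\ref{L.index} uses only values on $\cR$, so
\[
|I(T_pf)|\le2E(n)+2E(np).
\]
The number $E(n)$ is bounded independently of $s$. Summing over $p\le X/n$ and applying Proposition~\ref{P.hecke}, we obtain \eqref{E.goal} with a constant independent of $s$.
\end{proof}

\section{An algorithm}\label{S.algorithm}

Isolation can be tested without computing any partial quotient. Given a reduced $\alpha$, let $d$ be the product of the primes dividing $n$ but not $AC$. Consider the group of pairs $(\fa,\pm1)$, where $\fa$ is a fractional ideal prime to $d$. Let $G$ be its quotient by the subgroup generated by $(\fl'/\fl,1)$ and by the pairs $((\xi),\sgn N\xi)$, where $\xi$ is congruent modulo $d$ to a rational integer prime to $d$. The group $G$ is finite. It can be computed from the class group, the units and $(\cO/d\cO)^\times$. Conditions (b) and (c) of Definition~\ref{D.link} can be met precisely when $(\fx(\fy')^{-1}\fl^{-i},-1)$ is trivial in $G$.

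\begin{algorithm}[H]
\caption{Certifying non-periodicity for all algorithms of type $\kappa$}
\begin{algorithmic}[1]
\REQUIRE A reduced $\alpha\in K$ with $N\alpha<0$ and $n\sqrt D\le\ell^{1+\kappa}$.
\STATE Compute $\fd$, $\fn$ and $G$.
\FORALL{$\fx\mid\fd\fl^{-\kappa}$, \ $\fy\mid\fn(\fl')^{-1}$, \ $i\in\{0,1-\kappa\}$}
  \IF{$(\fx(\fy')^{-1}\fl^{-i},-1)$ is trivial in $G$}
    \RETURN Undecided.
  \ENDIF
\ENDFOR
\RETURN Not periodic.
\end{algorithmic}
\end{algorithm}

The answer ``not periodic'' is correct by Theorem~\ref{T.criterion}. Since $|AC|<\ell^4$, the divisor bound shows that the loop makes $O_\varepsilon(\ell^\varepsilon)$ tests in $G$. By Section~\ref{S.varying}, the answer ``undecided'' occurs for a proportion at most $\varepsilon$ of the inputs considered in Theorem~\ref{T.density} and in Proposition~\ref{P.MR}.

\end{document}
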